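\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability for the anisotropic 3D MHD system]{Sharp regularity and minimal dissipation for the stability of the 3D MHD system near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wu and Zhu proved that the constant magnetic field $e_2$ is stable in $H^4(\R^3)$ for the incompressible MHD system with viscosity $\p_1^2u$ and magnetic diffusion $(\p_1^2+\p_2^2)B$. The regularity has since been lowered to $H^3$. We find the exact range: stability holds in $H^s$ for every $s>2$, and norm inflation occurs for every $0<s\le2$. We also prove that stability fails in every $H^s$, $s>0$, as soon as one of the three dissipative terms is removed. More generally, we determine all the combinations of horizontal viscosity and horizontal magnetic diffusion that make $e_2$ stable in $H^s$, $s>2$.
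\end{abstract}
\maketitle

\section{Introduction}

We study the 3D incompressible magnetohydrodynamic (MHD) system with horizontal dissipation,
\begin{equation}\label{mhd0}
\begin{cases}
\p_tu+u\cdot\na u+\na P=L_\nu u+B\cdot\na B,\qquad x\in\R^3,\ t>0,\\
\p_tB+u\cdot\na B=L_\eta B+B\cdot\na u,\\
\na\cdot u=\na\cdot B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field, $P$ the total pressure, and
$$
L_\nu=\nu_1\p_1^2+\nu_2\p_2^2,\qquad L_\eta=\eta_1\p_1^2+\eta_2\p_2^2,\qquad \nu_i,\eta_i\ge0 .
$$
The pair $(0,e_2)$ is a steady state. With $b=B-e_2$, the perturbation $w=(u,b)$ solves
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\na u+\na P=L_\nu u+b\cdot\na b+\p_2b,\\
\p_tb+u\cdot\na b=L_\eta b+b\cdot\na u+\p_2u,\\
\na\cdot u=\na\cdot b=0,\qquad w(0)=w_0 .
\end{cases}
\end{equation}

The case of main interest is $\nu_2=0$. The velocity is then dissipated in one direction only, as in the Navier--Stokes system
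\begin{equation}\label{ns}
\p_tu+u\cdot\na u+\na P=\p_1^2u,\qquad \na\cdot u=0 .
\end{equation}
Paicu and Zhang \cite{PZ} constructed small global solutions of \eqref{ns} in a domain bounded in $x_1$, but their argument needs a Poincar\'e inequality. Lin, Wu and Zhu \cite{LWZ1} discovered that in $\R^3$ a background field can take the place of that inequality. For $\nu_2=0$ and $\nu_1=\eta_1=\eta_2=1$, they proved that solutions of \eqref{mhd} that are initially small in $H^4$ are global and stay small. In \cite{LWZ2} they reached $H^3$, for data that are also small in anisotropic $L^1$-type norms. Lai, Wu, Zhang and Zhao \cite{LWZZ} improved both papers, proving stability in $H^3$ and optimal decay rates. To our knowledge, $H^3$ is the lowest regularity obtained so far.

These results leave two questions: how much regularity is needed, and how much dissipation? We answer both. A solution is called \emph{smooth} if it is continuous in time with values in every $H^k$.

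\begin{theorem}\label{main}
Assume that
\begin{equation}\label{cond}
\nu_1>0,\qquad \eta_1>0,\qquad \nu_2+\eta_2>0,
\end{equation}
and let $2<s_0\le s$. There are $\epsilon,C>0$, depending only on $s_0$, $s$ and the coefficients, with the following property. If $u_0,b_0\in H^s(\R^3)$ are divergence free and $\|w_0\|_{H^{s_0}}\le\epsilon$, then \eqref{mhd} has a unique solution $w\in C([0,\infty);H^s)$, and for all $t>0$,
\begin{multline*}
\|w(t)\|_{H^s}^2+\int_0^t\Big(\|\p_1w\|_{H^s}^2+\|\p_2w\|_{H^{s-1}}^2\\
+\nu_2\|\p_2u\|_{H^s}^2+\eta_2\|\p_2b\|_{H^s}^2\Big)d\tau\le C\|w_0\|_{H^s}^2 .
\end{multline*}
Moreover, $\|w(t)\|_{H^{s'}}\to0$ as $t\to\infty$ for every $s'<s$.
\end{theorem}

The next two theorems show that neither $s>2$ nor \eqref{cond} can be relaxed for the system of \cite{LWZ1}.

\begin{theorem}\label{reg}
Let $\nu_2=0$, $\eta_2>0$ and $0<s\le2$. For every $\delta>0$, \eqref{mhd} has a smooth solution on an interval $[0,T]$ with
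$$
T<\delta,\qquad \|w(0)\|_{H^s}<\delta,\qquad \|w(T)\|_{H^s}>1/\delta .
$$
\end{theorem}

\begin{theorem}\label{diss}
Suppose that \eqref{cond} fails. For all $s>0$, $k\in\mathbb N$ and $\delta>0$, \eqref{mhd} has a smooth solution on some interval $[0,T]$ with
$$
\|w(0)\|_{H^k}<\delta,\qquad \|w(T)\|_{H^s}>1/\delta .
$$
The same statement holds for \eqref{ns}.
\end{theorem}

Say that $e_2$ is \emph{stable in $H^s$} if, for each $\epsilon>0$, all smooth solutions with $\|w_0\|_{H^s}$ small enough satisfy $\|w(t)\|_{H^s}<\epsilon$ as long as they exist. The three theorems give the following.

\begin{corollary}
Let $\nu_2=0$ and $s>0$. Then $e_2$ is stable in $H^s$ if and only if $s>2$ and $\nu_1\eta_1\eta_2>0$. For arbitrary $\nu_2\ge0$ and $s>2$, it is stable in $H^s$ if and only if \eqref{cond} holds.
\end{corollary}

Some comments are in order. For $s\le5/2$ the data in Theorem \ref{main} need not be Lipschitz. The new case of that theorem is $\nu_2=0$; we allow $\nu_2>0$ to complete the classification. For the dissipation $((\p_1^2+\p_2^2)u,\p_1^2b)$, Lin, Qian and Zhou \cite{LQZ} have obtained global solutions in $H^2$. Theorem \ref{reg} shows that the bound in $H^2$ is lost when $\p_2^2$ is moved from $u$ to $b$. In $\R^2$, Wu, Yan, Zhu and Zhu \cite{WYZZ} proved that $e_2$ is stable with the dissipation $(\p_1^2u,\p_1^2b)$ alone. By Theorem \ref{diss}, this is false in $\R^3$. That theorem also gives a negative answer, in the unweighted spaces $H^s$, to the stability question for \eqref{ns} recalled in \cite{LWZ2}.

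Theorems \ref{reg} and \ref{diss} concern growth of norms. They do not decide whether small solutions exist for all time, and we do not settle that question for \eqref{ns}. Nor do we treat vertical dissipation, for which see \cite{WZ}.

We now describe the proofs. Let $J=(1-\Delta)^{1/2}$, $U=J^su$, $V=J^sb$ and $Z=(U,V)$. Following \cite{LWZ1}, we use the energy $\E=\E_1+\E_2$, where
\begin{align*}
\E_1(t)&=\sup_{0\le\tau\le t}\|Z\|_{L^2}^2+\int_0^t\big(\|\p_1Z\|_{L^2}^2+\nu_2\|\p_2U\|_{L^2}^2+\eta_2\|\p_2V\|_{L^2}^2\big)d\tau,\\
\E_2(t)&=\int_0^t\|\p_2w\|_{H^{s-1}}^2\,d\tau .
\end{align*}
Let $\kappa(t)^2$ be the quantity $\E(t)$ with $s$ replaced by $s_0$. We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $t$ and of the solution. Under \eqref{cond} we find $\kappa_0\in(0,1]$ such that smooth solutions with $\kappa(t)\le\kappa_0$ obey
\begin{align}
\E_2(t)&\lesssim\E_1(t)+\kappa(t)\E(t),\label{lb}\\
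\E_1(t)&\lesssim\|w_0\|_{H^s}^2+\kappa(t)\E(t).\label{hb}
\end{align}
A bound on the symbol of the commutator $[J^s,u\cdot\na]$ reduces \eqref{hb} to the following estimate.

\begin{proposition}\label{key}
Assume \eqref{cond}, and let $w$ be a smooth solution with $\kappa(t)\le\kappa_0$. Then for $i,j,k\in\{1,2,3\}$,
$$
\Big|\int_0^t\!\!\int_{\R^3}\p_2u_j\,(U_iU_k+V_iV_k)\,dx\,d\tau\Big|\lesssim\kappa(t)\E(t).
$$
\end{proposition}

Terms of this type were identified in \cite{LWZ1}. Two ideas come from there: to write $\p_2u$ as a time derivative by means of the equations, and to symmetrize with the magnetic terms. The substitutions of \cite{LWZ1} amount to using the primitive $\psi=b-\eta_2\p_2u$, which has one derivative less than $w$ and must then be differentiated. The new step is to replace $\psi$ by a weighted time average $r$ of $b$, which is as regular as $b$. The difference $\psi-r$ solves a damped transport equation, so it belongs to $L^{4/3}$ in time and can be estimated without differentiating it.

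Theorems \ref{reg} and \ref{diss} rest on the mixing of one component by a shear or a vortex. This mechanism goes back to DiPerna and Majda \cite{DM}; see also \cite{BT}. It is used for norm inflation in supercritical spaces in \cite{Luo,WYY}, and the borderline case for the Euler equations is due to Bourgain and Li \cite{BL}. Here the task is to find scales on which the mixing survives both the dissipation and the background field. We treat the fast phase as an independent variable, as in nonlinear geometric optics \cite{JMR}.

Sections \ref{s2}, \ref{s3} and \ref{s4} prove \eqref{lb}, \eqref{hb} and Proposition \ref{key}, respectively. Section \ref{s5} deduces Theorem \ref{main}. Section \ref{s6}, which is independent of the others, proves Theorems \ref{reg} and \ref{diss}.

\section{Proof of (\ref{lb})}\label{s2}

In Sections \ref{s2}--\ref{s4} we assume \eqref{cond}, and $w$ is a smooth solution on $[0,t]$. We write $L^p_t$ for $L^p(0,t)$, $\xi_h=(\xi_1,\xi_2)$, $\xi'=(\xi_2,\xi_3)$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. Define
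$$
\|f\|_X=\int_{\R^2}\|\widehat f(\cdot,\xi')\|_{L^2(\R)}\,d\xi',\qquad
\|g\|_Y=\int_{\R}\|\widehat g(\xi_1,\cdot)\|_{L^2(\R^2)}\,d\xi_1 .
$$
Both norms are monotone in the modulus of the Fourier transform.

\begin{lemma}\label{aniso}
For $\sigma>1$ and $s_0>2$,
\begin{gather}
\|fg\|_{L^2}\lesssim\big\||\widehat f|*|\widehat g|\big\|_{L^2}\le\|f\|_X\|g\|_Y,\label{a1}\\
\|f\|_X\lesssim\|f\|_{H^\sigma},\qquad \|\widehat g\|_{L^1}\lesssim\|J^\sigma g\|_Y,\label{a2}\\
\|g\|_Y^2\lesssim\|g\|_{L^2}\|\p_1g\|_{L^2},\qquad \|Jf\|_X^2\lesssim\|f\|_{H^{s_0}}\|\p_2f\|_{H^{s_0-1}},\label{a3}\\
\Big(\int|f_1f_2f_3|\,dx\Big)^2\lesssim\prod_{i=1}^3\|f_i\|_{L^2}\|\p_if_i\|_{L^2}.\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
Minkowski's inequality gives \eqref{a1}, and the Cauchy--Schwarz inequality in $\xi'$ gives \eqref{a2}. For \eqref{a3} we use $\|h\|_{L^1(\R)}^2\lesssim\|h\|_{L^2}\|\zeta h(\zeta)\|_{L^2}$. In the variable $\xi_1$ this is the first bound. For the second, apply it in $\xi_2$ and then use H\"older's inequality in $\xi_3$, noting that $\jb{\xi_3}^{3/2-s_0}\in L^2(\R)$. Inequality \eqref{a4} is from \cite{WZ}; see also \cite[Lemma 2.1]{LWZ1}.
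\end{proof}

Set
$$
[f]=\|f\|_{L^\infty_tH^{s_0}}+\|\p_1f\|_{L^2_tH^{s_0}}+\|\p_2f\|_{L^2_tH^{s_0-1}} ,
$$
so that $[w]\lesssim\kappa$. By \eqref{a3},
\begin{equation}\label{L4}
\|Jf\|_{L^4_tX}+\|J^{s_0}f\|_{L^4_tY}\lesssim[f],\qquad \|Z\|_{L^4_tY}\lesssim\E^{1/2}.
\end{equation}
Call $U$ \emph{good} if $\nu_2>0$, and $V$ \emph{good} if $\eta_2>0$. At least one of them is good. If $G$ is good, then \eqref{a4} with $(f_1,f_2,f_3)=(Z,G,\p_2f)$ gives
\begin{equation}\label{good}
\int_0^t\!\!\int|\p_2f|\,|G|\,|Z|\,dx\,d\tau\lesssim[f]\,\E .
\end{equation}

In bilinear expressions we denote the two input frequencies by $p$ and $q$, and put
$$
\xi=p+q,\qquad \mu=\min(\jb p,\jb q),\qquad M=\max(\jb p,\jb q).
$$
Let $\mathcal C(v,z)=J^s(v\cdot\na z)-v\cdot\na J^sz$.

\begin{lemma}\label{quad}
For $v,z\in\{u,b\}$,
$$
\|v\cdot\na z\|_{L^2_tH^{s-1}}+\|\mathcal C(v,z)\|_{L^2_tL^2}+\|J^s\na P\|_{L^2_tL^2}\lesssim\kappa\E^{1/2}.
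$$
\end{lemma}

\begin{proof}
By \eqref{a1} and \eqref{L4}, it suffices to bound the Fourier transforms of $J^{s-1}(v\cdot\na z)$, $\mathcal C(v,z)$ and $J^s\na P$ by $C\int\mu M^s|\widehat w(p)||\widehat w(q)|\,dq$. This is clear for the first. For the second, use $|\jb\xi^s-\jb q^s|\lesssim|p|M^{s-1}$. For the third, $-\Delta P=\na\cdot\na\cdot(u\otimes u-b\otimes b)$, and $\widehat v(p)\cdot\xi=\widehat v(p)\cdot q$ by incompressibility. The latter identity, and the same one with $p,q$ exchanged, give
\[
|\widehat v(p)\cdot\xi|\,|\widehat v(q)\cdot\xi|\le\mu|\xi|\,|\widehat v(p)|\,|\widehat v(q)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{lb}]
With all norms and inner products taken in $H^{s-1}$, \eqref{mhd} gives
\begin{align*}
\frac d{dt}(\p_2u,b)=\|\p_2u\|^2-\|\p_2b\|^2&+(\p_2u,\,L_\eta b+b\cdot\na u-u\cdot\na b)\\
&-(\p_2b,\,L_\nu u+b\cdot\na b-u\cdot\na u).
\end{align*}
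We integrate in time. The squared $L^2_tH^{s-1}$ norms of $L_\nu u$ and $L_\eta b$ are $O(\E_1)$, and so is $(\p_2u,b)$. Lemma \ref{quad} therefore yields
$$
\Big|\|\p_2u\|_{L^2_tH^{s-1}}^2-\|\p_2b\|_{L^2_tH^{s-1}}^2\Big|\lesssim\E_1+\E_1^{1/2}\E_2^{1/2}+\kappa\E .
$$
One of the two terms on the left is $O(\E_1)$, because $\nu_2+\eta_2>0$. Their sum is $\E_2$, and Young's inequality gives \eqref{lb}.
\end{proof}

\section{Proof of (\ref{hb})}\label{s3}

Applying $J^s$ to \eqref{mhd}, we obtain
\begin{equation}\label{Z}
\begin{cases}
\p_tU+u\cdot\na U-(e_2+b)\cdot\na V-L_\nu U=R^u,\\
\p_tV+u\cdot\na V-(e_2+b)\cdot\na U-L_\eta V=R^b,
\end{cases}
\end{equation}
where
$$
R^u=\mathcal C(b,b)-\mathcal C(u,u)-J^s\na P,\qquad R^b=\mathcal C(b,u)-\mathcal C(u,b).
$$
The next lemma extracts the only parts of the commutator that need further work.

\begin{lemma}\label{comm}
Let $v,z\in\{u,b\}$ and $G\in\{U,V\}$, and write
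$$
\mathcal C(v,z)=s\,\p_3v_3\,J^sz+J^sv_h\cdot\na_hz+\mathcal R .
$$
Then $\int_0^t|(\mathcal R,G)_{L^2}|\,d\tau\lesssim\kappa\E$.
\end{lemma}

\begin{proof}
Let $a=\widehat v(p)$. Up to a constant factor, $\widehat{\mathcal R}(\xi)=\int m\,\widehat z(q)\,dq$ with
$$
m=(\jb\xi^s-\jb q^s)\,a\cdot q-s\jb q^sp_3a_3-\jb p^sa_h\cdot q_h .
$$
We claim that
\begin{equation}\label{symb}
|m|\lesssim|a|\,(|p_h|+|q_h|)\,\mu M^{s-1}.
\end{equation}
Since $a\cdot p=0$, we have
\begin{equation}\label{div}
|a_3||p|\le2|a||p_h| .
\end{equation}
Split $m=m_h+m_3$, where
$$
m_h=(\jb\xi^s-\jb q^s-\jb p^s)\,a_h\cdot q_h,\qquad
m_3=\big((\jb\xi^s-\jb q^s)q_3-s\jb q^sp_3\big)a_3 .
$$
The mean value theorem gives $|\jb\xi^s-\jb q^s-\jb p^s|\lesssim\mu M^{s-1}$, which settles $m_h$. By \eqref{div}, it remains to bound the coefficient of $a_3$ by $|p|\mu M^{s-1}+|p||q_h|M^{s-1}$.

If $|q|\le|p|$, this coefficient is $O(|p||q|M^{s-1}+|p|\jb q^s)=O(|p|\mu M^{s-1})$. If $|p|\le|q|$, Taylor's formula gives
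$$
\jb\xi^s-\jb q^s=s\jb q^{s-2}q\cdot p+O(|p|^2M^{s-2}).
$$
The coefficient is then
$$
s\jb q^{s-2}\big(q_3\,q_h\cdot p_h-(1+|q_h|^2)p_3\big)+O(|p|^2M^{s-1}),
$$
which again has the required size. Since $|p_h|\le\mu$ in this case, \eqref{div} gives \eqref{symb}.

Let $\ell$ be the longer of the vectors $p,q$. Then $|p_h|+|q_h|\le2|\ell_h|+|\xi_h|$ and $\jb\xi\le2M$, so
$$
|m|\jb\xi^s\lesssim|a|\,\mu\,\big(|\ell_h|\jb\ell^{s-1}\jb\xi^s+\jb\ell^s|\xi_h|\jb\xi^{s-1}\big).
$$
In each term the three weights are those of $Jw$, $J^sw$ and $\na_hJ^{s-1}w$, in some order. Hence \eqref{a1} gives
$$
|(\mathcal R,G)_{L^2}|\lesssim\|Jw\|_X\|Z\|_Y\|\na_hw\|_{H^{s-1}},
$$
and \eqref{L4} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{hb}]
Take the $L^2$ inner product of \eqref{Z} with $(U,V)$. The first-order terms on the left and the pressure disappear. We must bound the time integrals, over $[0,t']$ with $t'\le t$, of
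$$
(\mathcal C(u,u),U),\quad(\mathcal C(b,b),U),\quad(\mathcal C(u,b),V),\quad(\mathcal C(b,u),V).
$$
Apply Lemma \ref{comm} and substitute $\p_3v_3=-\p_1v_1-\p_2v_2$. Up to $O(\kappa\E)$, we are left with constant multiples of
$$
\int_0^{t'}\!\!\int\p_lf_j\,G_iG'_k\,dx\,d\tau,\qquad l\in\{1,2\},\quad f\in\{u,b\},\quad G,G'\in\{U,V\}.
$$
Each of these contains an even number of magnetic factors.

If $l=1$, an integration by parts bounds the integral by
$$
C\|w\|_{L^4_tX}\|Z\|_{L^4_tY}\|\p_1Z\|_{L^2_tL^2}\lesssim\kappa\E .
$$
If $l=2$ and $G$ or $G'$ is good, we use \eqref{good}. In the remaining case $G=G'$ is not good, and so $f=u$ by parity. The other member of $\{U,V\}$ is then good. By \eqref{good} we may replace $G_iG_k$ by $U_iU_k+V_iV_k$ at the cost of $O(\kappa\E)$, and Proposition \ref{key} applies.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s4}

Fix
$$
\beta=\min\Big\{\frac14,\frac{s_0-2}2\Big\},\qquad \alpha=\frac12-\beta,\qquad \sigma=s_0-1-\beta>1 .
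$$
We first show that the relevant quadratic terms are in $L^{4/3}$ in time.

\begin{lemma}\label{prod}
If $g$ is a component of $z$ or of $\na z$, then
\begin{equation}\label{p1}
\|fg\|_{L^{4/3}_tH^\sigma}\lesssim\|f\|_{L^2_tH^{s_0-1}}[z].
\end{equation}
If $\na\cdot v=0$, then
\begin{equation}\label{p2}
\|v\cdot\na z\|_{L^{4/3}_tH^\sigma}\lesssim[v][z].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a1} and \eqref{a2},
$$
\|fg\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}\|\widehat g\|_{L^1}+\|f\|_X\|J^\sigma g\|_Y\lesssim\|f\|_{H^\sigma}\|J^\sigma g\|_Y .
$$
Together with \eqref{L4} this gives \eqref{p1}, and \eqref{p1} bounds $v_h\cdot\na_hz$.

We turn to $v_3\p_3z$. For functions of $(x_1,x_2)$, the one-dimensional Sobolev inequality and Minkowski's inequality give
\begin{align*}
\|fg\|_{L^2(\R^2)}&\le\|f\|_{L^{1/\beta}_{x_2}L^{1/\alpha}_{x_1}}\|g\|_{L^{1/\alpha}_{x_2}L^{1/\beta}_{x_1}}\\
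&\lesssim\big\||\p_1|^\beta|\p_2|^\alpha f\big\|_{L^2(\R^2)}\big\||\p_1|^\alpha|\p_2|^\beta g\big\|_{L^2(\R^2)} .
\end{align*}
In $\R^3$ we have the trace inequality $\sup_{x_3}\||\na_h|^{1/2}f\|_{L^2(\R^2)}\lesssim\|\na f\|_{L^2}$. Therefore
$$
\|fg\|_{L^2}\lesssim\|\na f\|_{L^2}\big\||\p_1|^\alpha|\p_2|^\beta g\big\|_{L^2}.
$$
The right side depends only on $|\widehat f|$ and $|\widehat g|$, and $\jb\xi^\sigma\lesssim\jb p^\sigma\jb q^\sigma$. So the same inequality holds with $H^\sigma$ in place of $L^2$ throughout.

Take $f=v_3$ and $g=\p_3z$. Since $\p_3v_3=-\na_h\cdot v_h$, we have $\|\na v_3\|_{L^2_tH^\sigma}\lesssim[v]$. By H\"older's inequality on the Fourier side,
$$
\big\||\p_1|^\alpha|\p_2|^\beta z\big\|_{H^{s_0-\beta}}\le\|\p_1z\|_{H^{s_0}}^\alpha\|\p_2z\|_{H^{s_0-1}}^\beta\|z\|_{H^{s_0}}^{1/2}.
$$
The right side has $L^4_t$ norm at most $[z]$. As $\sigma+1=s_0-\beta$, this proves \eqref{p2}.
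\end{proof}

\begin{lemma}\label{dec}
Suppose that $\nu_2\eta_2=0$ and $\kappa\le\kappa_0$, with $\kappa_0$ small enough. Then
$$
\p_2u=\p_tr-\p_1^2\tilde r-\Phi,\qquad\text{where}\quad [r]+[\tilde r]+\|\Phi\|_{L^{4/3}_tH^\sigma}\lesssim\kappa .
$$
\end{lemma}

\begin{proof}
If $\eta_2=0$, take $r=b$, $\tilde r=\eta_1b$ and $\Phi=b\cdot\na u-u\cdot\na b$, and use \eqref{p2}.

Now let $\nu_2=0<\eta_2$, and set $\gamma=1/\eta_2$ and $\psi=b-\eta_2\p_2u$. The terms $\p_2^2b$ cancel in the equation for $\psi$. Since $\p_2u=\gamma(b-\psi)$, that equation reads
$$
(\p_t+u\cdot\na+\gamma-\nu_1\p_1^2)\psi=\gamma b+(\eta_1-\nu_1)\p_1^2b+b\cdot\na u+\eta_2Q,
$$
with
$$
Q=\p_2u\cdot\na u-\p_2b\cdot\na b-b\cdot\na\p_2b+\na\p_2P .
$$
Define $r$ by the constant-coefficient problem
$$
(\p_t+\gamma-\nu_1\p_1^2)r=\gamma b+(\eta_1-\nu_1)\p_1^2b,\qquad r(0)=0,
$$
and put $\tilde r=\nu_1r+(\eta_1-\nu_1)b$ and $\Phi=\gamma(\psi-r)$. Then
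$$
\p_2u=\gamma(b-r)-\Phi=\p_tr-\p_1^2\tilde r-\Phi .
$$

To estimate $r$, note that
$$
|\widehat r(\tau,\xi)|\lesssim\int_0^\tau(1+\xi_1^2)\,e^{-(\gamma+\nu_1\xi_1^2)(\tau-\tau')}|\widehat b(\tau',\xi)|\,d\tau' .
$$
The kernel has bounded $L^1$ norm in time, uniformly in $\xi$. Hence $\|\widehat r(\cdot,\xi)\|_{L^2_t}\lesssim\|\widehat b(\cdot,\xi)\|_{L^2_t}$, which controls the last two terms of $[r]$. For the first term, we apply Minkowski's inequality to the part of the kernel with the factor $1$, and the Cauchy--Schwarz inequality to the part with the factor $\xi_1^2$. This gives
$$
\|r\|_{L^\infty_tH^{s_0}}\lesssim\|b\|_{L^\infty_tH^{s_0}}+\|\p_1b\|_{L^2_tH^{s_0}}.
$$
Thus $[r]+[\tilde r]\lesssim\kappa$.

The remainder solves
$$
(\p_t+u\cdot\na+\gamma-\nu_1\p_1^2)\Phi=Q_*:=Q+\gamma(b\cdot\na u-u\cdot\na r),\qquad \|\Phi(0)\|_{H^\sigma}\lesssim\kappa .
$$
We have $-\Delta\p_2P=2\na\cdot(\p_2u\cdot\na u-\p_2b\cdot\na b)$. Also $\|\na\p_2b\|_{L^2_tH^{s_0-1}}\lesssim\kappa$, because $\eta_2>0$. So \eqref{p1} applies to every term of $Q$, and \eqref{p2} applies to the other two terms of $Q_*$. Therefore $\|Q_*\|_{L^{4/3}_tH^\sigma}\lesssim\kappa^2$.

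Next, $|\jb\xi^\sigma-\jb q^\sigma||q|\lesssim\jb p\jb q^\sigma+\jb p^{\sigma+1}$. By Lemma \ref{aniso},
\begin{align*}
\|[J^\sigma,u\cdot\na]\Phi\|_{L^2}&\lesssim\|Ju\|_X\|J^\sigma\Phi\|_Y+\|u\|_{H^{\sigma+1}}\|\widehat\Phi\|_{L^1}\\
&\lesssim\kappa\,(\|\Phi\|_{H^\sigma}+\|\p_1\Phi\|_{H^\sigma}).
\end{align*}
If $\kappa_0$ is small, the damping and the diffusion absorb this commutator in the $H^\sigma$ energy estimate. We obtain
$$
\frac d{dt}\|\Phi\|_{H^\sigma}+\frac\gamma2\|\Phi\|_{H^\sigma}\le\|Q_*\|_{H^\sigma}.
$$
Young's convolution inequality now gives $\|\Phi\|_{L^{4/3}_tH^\sigma}\lesssim\kappa+\kappa^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\nu_2\eta_2>0$, both $U$ and $V$ are good and \eqref{good} suffices. Otherwise let $F=U_iU_k+V_iV_k$. By Lemma \ref{dec},
\begin{multline*}
\int_0^t\!\!\int\p_2u_jF=\Big[\int r_jF\,dx\Big]_0^t+\int_0^t\!\!\int\p_1\tilde r_j\,\p_1F\\
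-\int_0^t\!\!\int\Phi_jF-\int_0^t\!\!\int r_j\,\p_tF .
\end{multline*}
Up to constants, the first three terms are bounded by
\begin{gather*}
\|r\|_{L^\infty_tL^\infty}\|Z\|_{L^\infty_tL^2}^2,\qquad
\|\p_1\tilde r\|_{L^4_tX}\|Z\|_{L^4_tY}\|\p_1Z\|_{L^2_tL^2},\\
\|\Phi\|_{L^{4/3}_tX}\|Z\|_{L^4_tY}\|Z\|_{L^\infty_tL^2},
\end{gather*}
respectively. Each of these is $O(\kappa\E)$ by \eqref{a2}, \eqref{L4} and Lemma \ref{dec}.

For the last term, \eqref{Z} gives $\p_tF=F_1+F_2+F_3+F_4$, where
\begin{align*}
F_1&=-u\cdot\na F+b\cdot\na(U_iV_k+V_iU_k),\\
F_2&=\p_2(U_iV_k+V_iU_k),\\
F_3&=U_iL_\nu U_k+U_kL_\nu U_i+V_iL_\eta V_k+V_kL_\eta V_i,\\
F_4&=U_iR^u_k+U_kR^u_i+V_iR^b_k+V_kR^b_i .
\end{align*}
In the terms with $F_1$, $F_2$ and $F_3$ we integrate by parts once. This gives
\begin{align*}
\Big|\int_0^t\!\!\int r_jF_1\Big|&\lesssim\|w\|_{L^4_tX}\|\na r\|_{L^4_tX}\|Z\|_{L^4_tY}^2\lesssim\kappa^2\E,\\
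\Big|\int_0^t\!\!\int r_jF_2\Big|&\lesssim\int_0^t\!\!\int|\p_2r||U||V|\lesssim\kappa\E,\\
\Big|\int_0^t\!\!\int r_jF_3\Big|&\lesssim\|r\|_{L^\infty_tL^\infty}\E_1+\|\na r\|_{L^4_tX}\|Z\|_{L^4_tY}\E_1^{1/2}\lesssim\kappa\E,
\end{align*}
where the second line uses \eqref{good}. Finally, by Lemma \ref{quad},
$$
\Big|\int_0^t\!\!\int r_jF_4\Big|\lesssim\|r\|_{L^4_tX}\|Z\|_{L^4_tY}\|(R^u,R^b)\|_{L^2_tL^2}\lesssim\kappa^2\E .
$$
Since $\kappa\le1$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\emph{Smooth data.} Let $w_0$ belong to every $H^k$. The standard energy method (see \cite{MB}) gives a local smooth solution, which continues as long as $\int\|\na w\|_{L^\infty}\,dt$ is finite. By \eqref{lb} and \eqref{hb},
\begin{equation}\label{en}
\E(t)\le C_s\|w_0\|_{H^s}^2+C_s\kappa(t)\E(t)\qquad\text{whenever }\kappa(t)\le\kappa_0 .
\end{equation}
First take $s=s_0$, so that $\E=\kappa^2$. The function $\kappa$ is continuous and $\kappa(0)\le\epsilon$. For small $\epsilon$, a continuity argument gives $\kappa(t)\le C\epsilon\le\kappa_0$ on the whole interval of existence. By \eqref{a2} and \eqref{L4},
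\begin{equation}\label{lip}
\|\na w\|_{L^4_tL^\infty}\lesssim\kappa ,
\end{equation}
so the solution is global. For general $s$, we decrease $\epsilon$ until $C_s\kappa\le1/2$. Then \eqref{en} gives the bound stated in the theorem.

\emph{General data.} If $w$ and $w'$ are solutions in $L^\infty_tH^{s_0}$, then
$$
\frac d{dt}\|w-w'\|_{L^2}^2\lesssim\|\na w\|_{L^\infty}\|w-w'\|_{L^2}^2 .
$$
By \eqref{lip}, the smooth solutions issued from frequency truncations of $w_0$ are therefore Cauchy in $C([0,T];L^2)$ for every $T$. Their limit solves \eqref{mhd} and inherits the bounds above. The same inequality gives uniqueness.

The limit satisfies \eqref{Z} with a right side in $L^2_tL^2$, by Lemma \ref{quad}. Mollify \eqref{Z} in $x$. By \eqref{lip} and Friedrichs' lemma, the resulting commutators tend to zero in $L^1(0,T;L^2)$. The $L^2$ energy estimate then shows that the mollifications of $Z$ are Cauchy in $C([0,T];L^2)$. Hence $w\in C([0,\infty);H^s)$.

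\emph{Decay.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\chi_\ell=\chi(x_1/\ell)$. We have
$$
\|P\|_{L^2}\lesssim\|w\|_{L^4}^2\lesssim\|w\|_X\|w\|_Y ,
$$
and the right side belongs to $L^2(0,\infty)$ by \eqref{L4}. Multiply \eqref{mhd} by $\chi_\ell w$ and integrate. The coupling terms give $\int\chi_\ell\,\p_2(u\cdot b)\,dx=0$, so
\begin{align*}
\int\chi_\ell|w(T)|^2&\le\int\chi_\ell|w_0|^2+\frac{CT}{\ell^2}+\frac C\ell\int_0^T\!\!\int\big(|w|^3+|P||w|\big)\\
&\le\int\chi_\ell|w_0|^2+\frac{CT}{\ell^2}+\frac{C\sqrt T}\ell .
\end{align*}
On the other hand,
$$
\int_{|x_1|\le2\ell}|w(T)|^2\lesssim\ell\,\|w(T)\|_{L^2}\|\p_1w(T)\|_{L^2}.
$$
Since $\|\p_1w\|_{L^2}^2$ is integrable in time, there are $T_n\to\infty$ with $T_n\|\p_1w(T_n)\|_{L^2}^2\to0$. Taking $\ell=N\sqrt{T_n}$ with $N\ge1$, we get $\limsup_n\|w(T_n)\|_{L^2}^2\le C/N$. Now $N$ is arbitrary and $\|w(t)\|_{L^2}$ is nonincreasing. Thus $\|w(t)\|_{L^2}\to0$, and interpolation completes the proof. \qed

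\section{Proof of Theorems \ref{reg} and \ref{diss}}\label{s6}

Both proofs rescale \eqref{mhd} and pass to a limit system that has explicit solutions. We first state the convergence result that they share.

Let $\mathbb D$ be $\R^3$ or $\R^3\times\mathbb T$. For $n\in\mathbb N\cup\{\infty\}$, let $\na_n$ be a triple of constant real vector fields on $\mathbb D$ whose third member is $\p_{y_3}$. Assume that the coefficients of $\na_n$ converge to those of $\na_\infty$. Let $\PP_n$ be the orthogonal projection onto the fields $v$ with $\na_n\cdot v=0$; on pairs of fields it acts on each member. For $W=(u,b)$ and $\bar W=(\bar u,\bar b)$, put
$$
\mathcal N_n(W,\bar W)=(u\cdot\na_n\bar u-b\cdot\na_n\bar b,\ u\cdot\na_n\bar b-b\cdot\na_n\bar u).
$$
Let $\mathcal L_n$ be $2\times2$ matrices of real constant-coefficient differential operators, acting on pairs, with $(\mathcal L_nW,W)_{L^2}\le0$ for all $W$. No bound on their coefficients is assumed.

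\begin{lemma}\label{limit}
Suppose that, for every $k$, $W_n\to W$ in $C^1([0,T];H^k(\mathbb D))$ and $\mathcal L_nW_n\to F$ in $C([0,T];H^k(\mathbb D))$. Suppose also that
$$
\PP_\infty W=W,\qquad \PP_\infty\big(\p_\tau W+\mathcal N_\infty(W,W)-F\big)=0 .
$$
Then, for large $n$, the problem
\begin{equation}\label{prof}
\p_\tau\Psi_n+\PP_n\mathcal N_n(\Psi_n,\Psi_n)=\mathcal L_n\Psi_n,\qquad \Psi_n(0)=\PP_nW_n(0),
\end{equation}
has a smooth solution on $[0,T]$, and $\Psi_n\to W$ in $C([0,T];H^k)$ for every $k$.
\end{lemma}

\begin{proof}
The symbol of $\na_\infty$ is nonzero almost everywhere. By dominated convergence, $\PP_n\to\PP_\infty$ strongly on each $H^k$, and hence uniformly on compact sets. Thus $\tilde W_n=\PP_nW_n$ tends to $W$ in $C([0,T];H^k)$. Since $\PP_n$ commutes with $\mathcal L_n$, the residual
$$
\p_\tau\tilde W_n+\PP_n\mathcal N_n(\tilde W_n,\tilde W_n)-\mathcal L_n\tilde W_n
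=\PP_n\big(\p_\tau W_n+\mathcal N_n(\tilde W_n,\tilde W_n)-\mathcal L_nW_n\big)
$$
tends to zero in $C([0,T];H^k)$ for every $k$.

Friedrichs' method gives a local smooth solution of \eqref{prof}, which continues while its $H^4$ norm is bounded. Let $d_n=\|\Psi_n-\tilde W_n\|_{H^k}$, with an integer $k\ge4$. In the energy estimate for $\Psi_n-\tilde W_n$, the projection drops out and $\mathcal L_n$ has a good sign. The top-order transport terms cancel because $\PP_n\Psi_n=\Psi_n$. The coefficients of $\na_n$ are bounded, so
$$
d_n'\le C_k\big(\|\tilde W_n\|_{H^{k+1}}+d_n\big)d_n+o(1),\qquad d_n(0)=0,
$$
with $C_k$ independent of $n$. Gronwall's inequality and a continuity argument conclude the proof.
\end{proof}

In the applications, a linear change of variables turns $\na_n$ into a multiple of $\na_x$, and so turns $\PP_n$ into the Leray projection. The projection acts trivially on the nonlinearity of the induction equation, which is divergence free. Solutions of \eqref{prof} therefore give exact solutions of \eqref{mhd}.

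\begin{proof}[Proof of Theorem \ref{reg}]
Take $\mathbb D=\R^3$, write $y'=(y_2,y_3)$ and $\na'=(\p_2,\p_3)$, and set
$$
w(t,x)=n^{1-s}\,\Psi_n(Kt,\,x_1,\,nx_2,\,nx_3),\qquad K=n^{2-s}.
$$
Then \eqref{mhd} becomes the equation in \eqref{prof}, with $\na_n=(n^{-1}\p_1,\p_2,\p_3)$ and
$$
\mathcal L_n(u,b)=K^{-1}\big(\nu_1\p_1^2u+n\p_2b,\ \eta_1\p_1^2b+\eta_2n^2\p_2^2b+n\p_2u\big).
$$
Let $\Lambda=\nu_1\p_1^2-\eta_2^{-1}$ if $s=2$, and $\Lambda=0$ if $s<2$. Suppose that $v$ is a smooth solution of
\begin{equation}\label{lim}
\p_\tau v+v'\cdot\na'v+(0,\na'\pi)=\Lambda v,\qquad \na'\cdot v'=0,\qquad v=(v_1,v') .
\end{equation}
Put $b_n=(1-\eta_2n^2\p_2^2)^{-1}n\p_2v$. By dominated convergence, $b_n\to0$ and $n\p_2b_n\to-v/\eta_2$. Hence
$$
\mathcal L_n(v,b_n)=K^{-1}\big(\nu_1\p_1^2v+n\p_2b_n,\ \eta_1\p_1^2b_n+b_n\big)\to(\Lambda v,0),
$$
and Lemma \ref{limit} applies to $W_n=(v,b_n)$ and $W=(v,0)$. For each fixed $\tau$ it gives
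$$
\|w(\tau/K)\|_{H^s}^2=\int\big(n^{-2}(1+\xi_1^2)+|\xi'|^2\big)^s|\widehat\Psi_n(\tau)|^2\,d\xi\to\big\||\na'|^sv(\tau)\big\|_{L^2}^2 .
$$
So it suffices to find $v$ and $\tau_*$ such that
\begin{equation}\label{goal}
\big\||\na'|^sv(0)\big\|_{L^2}<\delta,\qquad \big\||\na'|^sv(\tau_*)\big\|_{L^2}>1/\delta .
\end{equation}
If $s=2$ we also need $\tau_*<\delta$. If $s<2$, then $\tau_*/K\to0$ in any case.

Let $\rho=|y'|$. Choose nonzero real functions $\Omega\in C_c^\infty((0,1))$ and $a_0\in C_c^\infty(\R)$, and a real function $g\in C_c^\infty([0,\infty))$ that is constant near $0$. Define $a(\tau,y_1)$ and $m(\tau,y_1,\rho)$ by the linear equations
$$
\p_\tau a=\Lambda a,\qquad \p_\tau m+ia\,\Omega(\rho)\,m=\Lambda m,\qquad a(0)=m(0)=a_0 ,
$$
and set
$$
v'=a\,\Omega(\rho)(-y_3,y_2),\qquad v_1=g(\rho)\,\theta,\qquad \theta=\mathrm{Re}\,[(y_2+iy_3)m].
$$
This is a smooth solution of \eqref{lim} for all $\tau\ge0$, with $\pi=-a^2\int_\rho^\infty\Omega(\varrho)^2\varrho\,d\varrho$. Note that $\theta$ does not depend on $g$.

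\emph{The case $s<2$.} Here $m=a_0e^{-i\tau a_0\Omega(\rho)}$. Take $g\not\equiv0$ supported in $\{\Omega'\ne0\}$, and take $a_0$ so small that the first half of \eqref{goal} holds. Fix $y_1$ with $a_0(y_1)\ne0$. The function $v_1(\tau,y_1,\cdot)$ has a fixed compact support and a constant nonzero $L^2(\R^2)$ norm. By nonstationary phase, it tends weakly to zero as $\tau\to\infty$. Rellich's theorem therefore forces its $\dot H^s(\R^2)$ norm to tend to infinity. Fatou's lemma in $y_1$ gives the second half of \eqref{goal} for large $\tau_*$.

\emph{The case $s=2$.} We have $\||\na'|^2v\|_{L^2}=\|\na'^2v\|_{L^2}$, where $\na'^2$ is the Hessian in $y'$. Fix $a_0$ so small that $\|\na'^2v'(0)\|_{L^2}<\delta/2$. At $\tau=0$,
$$
\theta=a_0y_2,\qquad \p_\tau\theta=y_2\Lambda a_0+a_0^2\,\Omega(\rho)y_3 .
$$
Thus at $\tau=0$ we have $\na'^2\theta=0$, while $\p_\tau\na'^2\theta\not\equiv0$ in $\{\rho<1\}$. So there is $\tau_*\in(0,\delta)$ with
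$$
c_*:=\|\na'^2\theta(\tau_*)\|_{L^2(\{\rho<1\})}>0 .
$$
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $N\ge1$, take
$$
g(\rho)=\frac2{\delta c_*}\,\chi\Big(\frac{\log\rho}N\Big).
$$
Since $g$ is constant on $[0,1]$, we get $\|\na'^2v_1(\tau_*)\|_{L^2}\ge2/\delta$ for every $N$. On the other hand, $\na'^2(gy_2)$ is supported in $\{1\le\rho\le e^N\}$, where it is $O(1/(N\rho))$. Hence $\|\na'^2v_1(0)\|_{L^2}=O(N^{-1/2})$, and \eqref{goal} holds for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diss}]
If \eqref{cond} fails, one of the following holds:
$$
\text{(I)}\ \ \nu_1=0,\qquad \text{(II)}\ \ \eta_1=0,\qquad \text{(III)}\ \ \nu_2=\eta_2=0 .
$$
Let $j=1$ in cases (I) and (II), and $j=2$ in case (III). Take $\mathbb D=\R^3\times\mathbb T$ with variables $(y,\phi)$. For a constant $c>0$ to be chosen, set $A=cn^{-3/2}$ and
$$
w(t,x)=A\,\Psi_n(At,y,\phi),\qquad y=\Big(\frac{x_1}n,\frac{x_2}{n^2},x_3\Big),\qquad \phi=x_j+(j-1)t .
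$$
Then $w$ solves \eqref{mhd} if $\Psi_n$ solves \eqref{prof}, with
\begin{gather*}
\na_n=(D_1,D_2,D_3)=(n^{-1}\p_{y_1},n^{-2}\p_{y_2},\p_{y_3})+e_j\p_\phi,\\
\mathcal L_n(u,b)=A^{-1}\begin{pmatrix}(\nu_1D_1^2+\nu_2D_2^2)u+D_2b-(j-1)\p_\phi u\\ (\eta_1D_1^2+\eta_2D_2^2)b+D_2u-(j-1)\p_\phi b\end{pmatrix}.
\end{gather*}
Expanding in a Fourier series in $\phi$, we see that for every integer $k\ge0$,
\begin{equation}\label{tr}
\|A\,\Psi(y,\phi)\|_{H^k(\R^3_x)}\le C_k\,c\,\|\Psi\|_{H^{k+1}(\mathbb D)},
\end{equation}
uniformly in $n$ and $t$.

Choose real $h,S\in C_c^\infty(\R^3)$ with $h\not\equiv0$ and $S=y_3$ on the support of $h$. The function
$$
f(\tau,y,\phi)=h(y)\cos(\phi-\tau y_3)
$$
solves $\p_\tau f+S\p_\phi f=0$. Define $W=(u,b)$ by
$$
\begin{array}{lll}
\text{(I)}&u=Se_1+fe_2,\quad&b=0,\\[2pt]
\text{(II)}&u=Se_1,&b=fe_2,\\[2pt]
\text{(III)}&u=fe_1+\frac12Se_2,\quad&b=fe_1-\frac12Se_2 .
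\end{array}
$$
Here $\na_\infty=e_j\p_\phi+e_3\p_{y_3}$, and $S$ is independent of $\phi$. A direct computation gives $\PP_\infty W=W$ and $\p_\tau W+\mathcal N_\infty(W,W)=0$ in each case.

We next check that $\mathcal L_nW\to0$. In cases (I) and (II), $D_2=n^{-2}\p_{y_2}$. In these cases the field that contains $f$ has no diffusion in $x_1$, and $D_1^2S=n^{-2}\p_{y_1}^2S$. In case (III), $D_1^2=n^{-2}\p_{y_1}^2$ and there is no diffusion in $x_2$. Moreover $\p_\phi u=\p_\phi b$, so the terms with $\p_\phi$ cancel. In all three cases, on bounded intervals of $\tau$,
$$
\mathcal L_nW=O(A^{-1}n^{-2})=O(n^{-1/2})\qquad\text{in every }H^k(\mathbb D).
$$
Lemma \ref{limit} therefore applies with $W_n=W$ and $F=0$.

By \eqref{tr}, we can fix $c$ so small that $\|w(0)\|_{H^k}<\delta$ for all $n$. Fix $\tau>0$, and put $h_\tau=|\p_3|^s(he^{-i\tau y_3})$. In the $x$ variables,
$$
\big\||\p_3|^s(Af)\big\|_{L^2(\R^3_x)}^2=c^2\int_{\R^3}\big(\mathrm{Re}\,(e^{i\phi}h_\tau)\big)^2dy,
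$$
where $\phi=ny_1$ or $\phi=n^2y_2+t$. By the Riemann--Lebesgue lemma, this tends to $\frac12c^2\|h_\tau\|_{L^2}^2$ as $n\to\infty$. By \eqref{tr} and Lemma \ref{limit}, $A(\Psi_n-W)\to0$ in $H^s(\R^3_x)$. Since $f$ is a component of $W$,
$$
\liminf_{n\to\infty}\|w(\tau/A)\|_{H^s}\ge\frac c{\sqrt2}\|h_\tau\|_{L^2}.
$$
Finally, $\tau^{-s}\|h_\tau\|_{L^2}\to\|h\|_{L^2}$ as $\tau\to\infty$. We choose first $\tau$ and then $n$ large, and take $T=\tau/A$.

For \eqref{ns}, take $j=2$ and $\phi=x_2$, together with
$$
\mathcal L_n(u,b)=(A^{-1}D_1^2u,0),\qquad W=(fe_1+Se_2,0).
$$
The second member of $\Psi_n$ stays zero, and the argument is unchanged.
\end{proof}

\end{document}
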